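# The optimal linear stable range for handlebody mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the homology of handlebody groups, with any number of marked discs and points and with coefficients in any system of finite degree $d$, is independent of the genus $g$ in degrees $i\le\frac{2(g-d)-4}{3}$. The ranges known before have slope $\frac12$. The underlying vanishing line for relative homology is optimal in its slope, its constant term and its dependence on $d$. The main geometric step is a connectivity theorem for the poset of splittings of a handlebody.

## 1. Introduction

Once a family of groups is known to be homologically stable, one wants to know how early its homology stabilises, since this decides which groups can be read off from the stable ones. We study this question for handlebody groups.

For $r\ge1$ and $s\ge0$, let $V^s_{g,r}$ be the $3$-dimensional handlebody of genus $g$ with $r$ marked discs and $s$ marked points on its boundary. Let $\mathcal H^s_{g,r}$ be the group of isotopy classes of diffeomorphisms fixing the markings pointwise. We omit $s$ when it is zero. Boundary connected sum with $V_{1,1}$ at the first marked disc gives the stabilisation map $\sigma\colon\mathcal H^s_{g,r}\to\mathcal H^s_{g+1,r}$.

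Hatcher and Wahl [HW] showed that $\sigma$ is an isomorphism on $H_i(-;\mathbb Z)$ for $g\ge2i+2$. Randal-Williams and Wahl [RWW, Th. 5.31] treated twisted coefficients, and Lindell and Soulié [LS, Th. A] extended this to arbitrary markings. For a coefficient system of degree $d$, the latter obtain isomorphisms for $i\le\frac{g-3}{2}-d$, and for $i\le\frac{g-d-3}{2}$ if the system is split. For certain algebraic representations, [MPPRW] gives a range of smaller slope which depends less on $d$.

**Stability with respect to handles.** We use the coefficient systems $F=\{F_g\}$ of [LS], recalled in §2.3. Write
$$\mathrm{Rel}_i(g;F):=H_i(\mathcal H^s_{g,r},\mathcal H^s_{g-1,r};F_g,F_{g-1}).$$

**Theorem A.** *Let $r\ge1$, $s\ge0$, and let $F$ be a coefficient system of degree at most $d$. Then*
$$\mathrm{Rel}_i(g;F)=0\qquad\text{for }3i\le 2(g-d)-3.$$
*If $F$ takes values in $\mathbb Z[\frac12]$-modules, this holds for $3i\le2(g-d)-1$.*

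Thus $H_i(\mathcal H^s_{g,r};F_g)\to H_i(\mathcal H^s_{g+1,r};F_{g+1})$ is an isomorphism for $3i\le2(g-d)-4$, and for $3i\le 2(g-d)-2$ when $2$ is inverted. No splitness is assumed. The slope $\frac23$ is new even for constant coefficients.

**Optimality.** None of the coefficients in the inequality $3i\le2g-2d-3$ can be improved.

**Theorem B.** *Let $r\ge1$ and $s\ge0$.*

1. *If $i\equiv1,2,3,4 \pmod 8$ and $g=\lfloor 3i/2\rfloor+1$, then $\mathrm{Rel}_i(g;\mathbb Z)\ne0$.*
2. *For every $j\ge1$, we have $\mathrm{Rel}_{2j}(3j;\mathbb Q)\ne0$.*
3. *For every $d\ge1$, there is a coefficient system $F$ of degree $d$ with $\mathrm{Rel}_0(d;F)\neq0$.*

**Remark 1.1.** Theorems A and B determine the last genus in which $\mathrm{Rel}_i$ is non-zero, integrally for $i\equiv1,2,3,4\pmod 8$, and over $\mathbb Z[\frac12]$ or $\mathbb Q$ for every even $i>0$. We do not determine this genus integrally in the other degrees. For even $i>0$ it is $3i/2$ or $3i/2+1$.

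**Splittings of a handlebody.** The geometric input is the following result, known as the *standard connectivity estimate* [GKRW1].

**Theorem C.** *The poset of non-trivial splittings $V_{g,1}=U\natural X$ has reduced homology only in degree $g-2$.*

**Applications.** Theorem A also improves the known ranges for adding a marked disc and for moduli spaces of handlebodies with tangential structures; see Corollary 4.8.

**Relation to earlier work.** The passage from splitting complexes to stability is due to Galatius, Kupers and Randal-Williams [GKRW1], who proved the analogue of Theorem C for surfaces in [GKRW2]. Our induction for Theorem C, which cuts along non-separating systems and then forgets punctures, is modelled on Looijenga's work on separating curves [Loo]. Proposition 3.2 is a local version of a theorem of Miller, Patzt and Petersen [MPP].

The use of a Hopf algebra to control stability is due to Randal-Williams [RW]. Wang [Wan] discovered the role of the subalgebra $A(1)$ of the Steenrod algebra. She used it to find periodic families for $\mathrm{GL}_n(\mathbb F_2)$, and to prove the mod $2$ range $3i\le 2n-3$, with optimal slope, for $\mathrm{Aut}(F_n)$. For $\mathrm{GL}_n(\mathbb Z)$ that range is in [KMP]. Theorem B(1) is the handlebody counterpart of Wang's families. We obtain $A(1)$ from a map to the sphere spectrum, and exploit it by an argument of Adams [Ada].

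**Conventions and notation.** Chain complexes are non-negatively graded. We write $C\ge n$ if $H_i(C)=0$ for $i<n$. If $C\ge n$, and $C'\ge n'$ is a complex of free abelian groups, then $C\otimes C'\ge n+n'$. The genus of $V$ is denoted by $|V|$.

## 2. Background

We collect the results we need on handlebody groups in §2.1. We then describe splittings in §2.2, coefficient systems in §2.3, and the chain complexes that combine them in §2.4.

### 2.1. Recollections on handlebody groups

Let $\Sigma_V$ be $\partial V$ with the marked points and the interiors of the marked discs removed. The handlebody group $\mathrm{Aut}(V)$ embeds in the mapping class group of $\Sigma_V$ [LS, Lem. 2.1]. A *meridian* is a simple closed curve in $\Sigma_V$ that bounds a disc in $V$. Let $\mathcal N(V)$ be the simplicial complex of isotopy classes of systems of disjoint discs in $V$ with boundary in $\Sigma_V$ and with connected complement.

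**Theorem 2.1.**

1. [HW, §8] *The complex $\mathcal N(V_{g,1})$ is $(g-2)$-connected.*
2. [McC] *The mapping class group of an unmarked handlebody has a finite index subgroup with a finite classifying space.*
3. [Luf] *For $g\ge2$, this group surjects onto $\mathrm{Out}(F_g)$, and the kernel is generated by twists about meridians.*

For $g\ge2$, the group $\mathcal H_{g,1}$ is an extension of the unmarked group by the fundamental group $\Pi$ of the unit tangent bundle of $\partial V$. Also $\mathcal H_{1,1}\cong\mathbb Z^2$. Hence every $H_i(\mathcal H_{g,1};\mathbb Z)$ is finitely generated.

The kernel of the surjection $\Pi\to F_g$ is normally generated by the boundary twist and by disc pushes along meridians. These are products of twists about meridians. So $\mathcal H_{g,1}\to\mathrm{Aut}(F_g)$ is also surjective, with kernel generated by twists about meridians.

### 2.2. Categorical framework

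Let $(\mathcal G,\natural,0)$ be the braided monoidal groupoid of the $V_{g,1}$. For fixed $r,s$, let $\mathcal M$ be the right $\mathcal G$-module of the $V^s_{g,r}$; see [LS, §2.2]. We take strict skeletal models.

A morphism $U\to W$ in the Quillen bracket category $[\mathcal M,\mathcal G\rangle$ is an isomorphism $\phi\colon U\natural Y\to W$, up to automorphisms of $Y$. For $X\in\mathcal G$, the endofunctor $-\natural X$ sends this morphism to the one given by
$$U\natural X\natural Y\xrightarrow{\ \mathrm{id}\,\natural\,\beta_{X,Y}\ }U\natural Y\natural X\xrightarrow{\ \phi\,\natural\,\mathrm{id}\ }W\natural X .$$
Here $\beta_{X,Y}$ is the inverse of the braiding $Y\natural X\to X\natural Y$. It is itself a braiding.

A *$p$-decomposition* of $V\in\mathcal M$ is an isomorphism $U\natural Y_1\natural\cdots\natural Y_p\to V$, up to isomorphisms of the factors. Factors of genus zero are allowed. Let $\mathcal T(V)$ be the set of $1$-decompositions, which we write as $V=U\natural U^\perp$ and abbreviate to $U$. Put $U\le W$ if there is a decomposition $U\natural Y\natural X$ with $W=U\natural Y$.

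To describe this geometrically, let $b_0,b_1$ be the ends of the diameter that halves the first marked disc. A *cut* is an isotopy class of simple arcs in $\Sigma_V$ from $b_0$ to $b_1$ with the following property: together with the diameter, the arc bounds a disc that separates $V$ and has all other markings on its left.

**Lemma 2.2.** *The set $\mathcal T(V)$ is the poset of cuts, ordered from left to right by disjointness of interiors. The $p$-decompositions are the chains $U_0\le\dots\le U_p=V$. The group $\mathrm{Aut}(V)$ is transitive on decompositions with given genera, with stabiliser $\mathrm{Aut}(U)\times\prod_j\mathrm{Aut}(Y_j)$.*

*Proof.* A decomposition gives a chain of cuts. Conversely, the arcs in a chain can be made disjoint simultaneously. Since $V$ is irreducible, innermost disc arguments make the discs they bound disjoint away from the diameter, uniquely up to isotopy. Cutting along these discs gives handlebodies, hence a decomposition, and the two constructions are inverse. The last statement follows from the definition, because the product of the mapping class groups of the pieces of $\Sigma_V$ injects into that of $\Sigma_V$. ∎

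In particular $\mathcal T(V)$ is equivalent to the slice of $[\mathcal M,\mathcal G\rangle$ over $V$, and $\mathcal T(V)_{\le W}=\mathcal T(W)$.

### 2.3. Finite degree coefficient systems

A *coefficient system* is a functor $F\colon[\mathcal M,\mathcal G\rangle\to\mathbf{Ab}$. Put $\tau F=F(-\natural V_{1,1})$ and $\delta F=\operatorname{coker}(F\to\tau F)$. The zero system has degree $-1$. A system has degree at most $d\geq 0$ if $F\to\tau F$ is injective and $\delta F$ has degree at most $d-1$.

We also need functors that are defined only on $\mathcal T(V)$. For $U\le W\le V$, applying $-\natural W^\perp$ to $U\to W$ gives an element $U\natural W^\perp\ge U$ of $\mathcal T(V)$.

**Definition 2.3.** For $F\colon\mathcal T(V)\to\mathbf{Ab}$ and $W\in\mathcal T(V)$, define a functor on $\mathcal T(W)$ by
$$\Delta_WF(U)=\operatorname{coker}\big(F(U)\to F(U\natural W^\perp)\big).$$
The zero functor has degree $-1$. We say that $F$ has *degree at most $d\geq 0$* if its structure maps are injective and each $\Delta_WF$ has degree at most $d-1$.

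A functor whose structure maps are isomorphisms has degree at most $0$.

**Lemma 2.4.** *A coefficient system of degree at most $d$ restricts to a functor of degree at most $d$ on each $\mathcal T(V)$.*

*Proof.* We induct on $d$. The structure maps are composites of isomorphisms and components of $F\to\tau F$, so they are injective. If $|W^\perp|=n$, then $\Delta_WF$ is the restriction of $\tau^nF/F$, which is an iterated extension of the systems $\tau^j\delta F$ for $0\le j<n$.

For any system $G$, the two natural maps $\tau G\to\tau^2G$ differ by the automorphism of $\tau^2G$ given by the braiding. So $\tau$ does not raise degree, and each $\tau^j\delta F$ has degree at most $d-1$. Finally, the functors of degree at most $d-1$ on $\mathcal T(W)$ are closed under extensions, by induction and the snake lemma. ∎

### 2.4. Bar complexes

For $F\colon\mathcal T(V)\to\mathbf{Ab}$, consider the simplicial abelian group
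$$C_p(V;F)=\bigoplus_{U\natural Y_1\natural\cdots\natural Y_p\to V}F(U).$$
The faces $\partial_0,\dots,\partial_{p-1}$ merge adjacent factors. The face $\partial_p$ deletes $Y_p$ if it has genus zero, and is zero otherwise. Degeneracies insert factors of genus zero.

Let $C(V;F)$ be the normalised chain complex. It is exact as a functor of $F$, and it is the mapping cone of $\operatorname{hocolim}_{U<V}F(U)\to F(V)$. If $F$ takes values in chain complexes, we take the total complex.

For $X\in\mathcal G$, let $\mathbb Z_0$ be the functor equal to $\mathbb Z$ at $0\in\mathcal T(X)$ and zero elsewhere. Put $K(X)=C(X;\mathbb Z_0)$. Then $K(0)=\mathbb Z$. For $X\neq0$, the complex $K(X)$ is the reduced chain complex of the poset of non-trivial splittings, shifted up by two. It vanishes above degree $|X|$.

In the normalised complex, $\partial_0$ raises the genus of $U$ and the other faces preserve $U$. Filtering by $|U|$ therefore gives a finite filtration with
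$$\operatorname{gr}C(V;F)=\bigoplus_{U\in\mathcal T(V)}F(U)\otimes K(U^\perp).\tag{2.1}$$

## 3. Connectivity of the splitting posets

This section proves the following result. Its first part is Theorem C.

**Theorem 3.1.** *Let $X\in\mathcal G$, and let $V=V^s_{g,r}$ for any $r\ge1$ and $s\ge0$. Then:*

- *(a) $K(X)\ge|X|$;*
- *(b) $C(V;\mathbb Z)\ge|V|$;*
- *(c) $C(V;F)\ge|V|-d$ for every $F\colon\mathcal T(V)\to\mathbf{Ab}$ of degree at most $d$.*

The three statements are proved together by induction on the genus.

### 3.1. Functors of finite degree

**Proposition 3.2.** *Fix the markings. If (a) and (b) hold in genus at most $n$, then so does (c).*

*Proof.* We induct on $d$, the case $d=-1$ being trivial. Let $|V|=g\le n$, and consider the decompositions
$$U\natural Y_1\natural\cdots\natural Y_p\natural X_1\natural\cdots\natural X_q\to V .$$
Write $Y$ and $X$ for the products of the $Y_j$ and of the $X_j$.

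These decompositions carry two families of simplicial operators. The horizontal ones are those of §2.4 for $U,Y_1,\dots,Y_p$. The vertical ones are those of §2.4 for $U,X_1,\dots,X_q$, after precomposing with $\beta_{X,Y}$ to put the factors in the order $U\natural X\natural Y$. Thus the zeroth vertical face moves $X_1$ across $Y$ and merges it with $U$.

The two families commute, for the following two reasons.

- In every braid that occurs, $X$-strands cross $Y$-strands by $\beta$ and there are no other crossings. Such a braid is determined by its permutation.
- A crossing between factors that are then merged does not change the class of a decomposition.

Put $W=U\natural Y$ and $Z=U\natural W^\perp$, so that $Z$ is the factor $U\natural X$ of the reordered decomposition. Every face weakly increases both $U$ and $Z$. We therefore get bisimplicial abelian groups
$$P=\bigoplus F(U)\ \subseteq\ P'=\bigoplus F(Z).$$
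We use the same letters for their normalised total complexes.

*Step 1: $C(V;F)$ is a retract of $P$ up to quasi-isomorphism.* Send a decomposition with $p=q$ to
$$U\natural(Y_1\natural X_1)\natural\cdots\natural(Y_p\natural X_p)\to V,$$
using $\beta$ to move each $X_j$ across $Y_{j+1},\dots,Y_p$. By the two observations above, this defines a simplicial map $\operatorname{diag}P\to C_\bullet(V;F)$. It is left inverse to the inclusion of the decompositions in which every $X_j$ has genus zero. The claim follows from the Eilenberg–Zilber theorem.

*Step 2: $P'\ge g$.* The vertical faces preserve $Z$, and the only horizontal face that changes it is the zeroth. Filtering by $|Z|$ gives
$$\operatorname{gr}P'=\bigoplus_Z F(Z)\otimes C(Z;\mathbb Z)\otimes K(Z^\perp).$$
Each summand is $\ge g$ by (a) and (b).

*Step 3: $P'/P\ge g-d+1$.* The only face that changes $W$ is the zeroth vertical one. Filtering by $|W|$ gives
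$$\operatorname{gr}(P'/P)=\bigoplus_W C(W;\Delta_WF)\otimes K(W^\perp).$$
Each summand is $\ge g-d+1$ by (a) and the induction on $d$.

Steps 2 and 3 give $P\ge g-d$, and Step 1 finishes the proof. ∎

### 3.2. Adding marked points and discs

**Proposition 3.3.** *If (a) holds in genus at most $n$, then so does (b), for all markings.*

*Proof.* We induct on the number of markings. For $V=V_{g,1}$ with $g>0$, the poset $\mathcal T(V)_{<V}$ has the least element $0$, so $C(V;\mathbb Z)$ is acyclic. For $g=0$ there is nothing to prove.

Replacing a marked disc other than the first by a marked point does not change the poset of cuts. It therefore suffices to pass from $V$ to $V^+$, which has one more marked point. Place this point next to $b_0$, in a collar of the left half of the first marked disc.

Put $\pi=\pi_1(\Sigma_V,b_0)$ and $\pi_U=\pi_1(\Sigma_U,b_0)$. Point pushes extend over the handlebody, so the Birman sequence [FM, §4.2] restricts to
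$$1\to\pi\to\mathrm{Aut}(V^+)\to\mathrm{Aut}(V)\to1,$$
and likewise for each $U\le V$. A decomposition of $V$ with first factor $U$ has a preferred lift to $V^+$, whose cuts avoid the collar. By Lemma 2.2, its lifts form the $\pi$-set $\pi/\pi_U$. Hence
$$C(V^+;\mathbb Z)\cong C\big(V;\,U\mapsto\mathbb Z[\pi/\pi_U]\big).$$

For $G\le\pi$, let $J_G\subset\mathbb Z\pi$ be the left ideal generated by the $\gamma-1$ with $\gamma\in G$. Put $J(U)=J_{\pi_U}$, so that there is an exact sequence of functors
$$0\to J\to\mathbb Z\pi\to\mathbb Z[\pi/\pi_{(-)}]\to0.\tag{3.1}$$

We claim that $J$ has degree at most $1$. Its structure maps are inclusions. The augmentation ideal of the free group $\pi$ is freely generated, as a left module, by the elements $\gamma-1$ with $\gamma$ in a basis. Hence $J_{G*G'}=J_G\oplus J_{G'}$ whenever $G*G'$ is a free factor of $\pi$.

Let $V=U\natural Y\natural X$ and $W=U\natural Y$, so that $\pi=\pi_U*\pi_Y*\pi_X$. The braiding is a half twist in a pair of pants. It follows that $\pi_{U\natural W^\perp}=\pi_U*\pi_X'$, where $\pi'_X$ is a conjugate of $\pi_X$ by an element of $\pi_Y$. In particular $\pi=\pi_W*\pi_X'$. So $J_{\pi'_X}$ maps isomorphically onto both $\Delta_WJ(U)$ and $\Delta_WJ(W)$. All structure maps of $\Delta_WJ$ are therefore isomorphisms, which proves the claim.

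By the induction on markings, $C(V;\mathbb Z\pi)\ge|V|$, and Proposition 3.2 applies to give $C(V;J)\ge|V|-1$. Now (3.1) yields $C(V^+;\mathbb Z)\ge|V|$. ∎

### 3.3. Cutting along discs

**Proposition 3.4.** *Let $n\geq1$. If (a) and (b) hold in genus less than $n$, for all markings, then (a) holds in genus $n$.*

*Proof.* Let $V=V_{n,1}$, and let $\overline{\mathbb Z}$ be the kernel of $\mathbb Z\to\mathbb Z_0$. Since $C(V;\mathbb Z)$ is acyclic, it suffices to prove $C(V;\overline{\mathbb Z})\ge n-1$.

For $U\ne0$, let $N(U)$ be the augmented chain complex of $\mathcal N(U)$, graded by the number of discs. Put $N(0)=0$. This is a functor on $\mathcal T(V)$, and its degree zero part is $\overline{\mathbb Z}$. Theorem 2.1(1) gives $N(U)\ge|U|$. In (2.1), the summands with $U\ne0$ have $|U^\perp|<n$. Hence
$$C(V;N)\ge n.$$

Next we filter $N$ by the number $j$ of discs. The complex $\mathcal N(U)$ is a subcomplex of $\mathcal N(V)$. So the $j$-th graded piece is a sum over the systems $S$ of $j$ discs in $\mathcal N(V)$. The summand for $S$ is the functor equal to $\mathbb Z$, in degree $j$, on those $U$ that contain $S$, and zero elsewhere.

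Cutting $V$ along $S$ gives $V_S\cong V_{n-j,2j+1}$. The cuts of $V$ with $S$ on their left are exactly the cuts of $V_S$, with the same order. Indeed, isotopy and disjointness of arcs missing $\partial S$ can be tested in the complement of $\partial S$. Moreover, a disc whose boundary misses $\partial S$ can be made disjoint from $S$.

The summand for $S$ therefore contributes $C(V_S;\mathbb Z)$, shifted up by $j$. For $j\ge1$, this is $\ge(n-j)+j=n$ by (b). Thus $C(V;N)/C(V;\overline{\mathbb Z})\ge n$, and the long exact sequence gives $C(V;\overline{\mathbb Z})\ge n-1$. ∎

*Proof of Theorem 3.1.* Statement (a) is trivial in genus zero. Propositions 3.3 and 3.4 give (a) and (b) in every genus by induction, and Proposition 3.2 then gives (c). ∎

## 4. Homological stability with twisted coefficients

We reduce Theorem A to the case of constant coefficients in §4.1. The first homology is studied in §4.2 and a Hopf algebra in §4.3. The proof is completed in §4.4.

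### 4.1. Reduction to constant coefficients

Let $\mathbf R=\bigoplus_gC_*(\mathcal H_{g,1};\mathbb Z)$ be the sum of the normalised chain complexes. The operation $\natural$ and the shuffle product make it a differential graded algebra, with an additional grading by genus. Write $\sigma\in\mathbf R(1)$ for the canonical $0$-cycle.

Let $\mathbf L$ be the cone of right multiplication by $\sigma$ on $\mathbf R$. It is a left $\mathbf R$-module, with
$$H_i(\mathbf L(g))=H_i(\mathcal H_{g,1},\mathcal H_{g-1,1};\mathbb Z).$$
A coefficient system $F$ gives a right module $\mathbf M_F=\bigoplus_gC_*(\mathcal H^s_{g,r};F_g)$. Write $B(-,\mathbf R,-)$ for the two-sided bar construction, and $B\mathbf R=B(\mathbb Z,\mathbf R,\mathbb Z)$.

**Lemma 4.1.** *We have $B\mathbf R(g)\ge g$. If $F$ has degree at most $d$, then $B(\mathbf M_F,\mathbf R,\mathbb Z)(g)\ge\max(0,g-d)$.*

*Proof.* Let $V=V^s_{g,r}$. For any coefficient system $F$, the shuffle map and the standard decompositions of $V$ define a map
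$$B(\mathbf M_F,\mathbf R,\mathbb Z)(g)\to C_*\big(\mathrm{Aut}(V);C(V;F)\big).$$
It is a quasi-isomorphism in each bar degree, by Lemma 2.2 and Shapiro's lemma. Apply Theorem 3.1(a) for $F=\mathbb Z_0$, and Theorem 3.1(c) with Lemma 2.4 for $F$ of finite degree. ∎

**Theorem 4.2.** *The group $H_i(\mathbf L(g))$ vanishes for $2g-3i\ge3$. After inverting $2$, it vanishes for $2g-3i\ge1$.*

*Proof of Theorem A, assuming Theorem 4.2.* The homology of $B(\mathbf M_F,\mathbf R,\mathbf L)(g)$ is $\mathrm{Rel}_*(g;F)$. Filter $\mathbf L$ by the submodules consisting of the parts of genus at least $n$. In genus $g$, the graded pieces are
$$B(\mathbf M_F,\mathbf R,\mathbb Z)(g-n)\otimes\mathbf L(n),\qquad 0\le n\le g.$$
The first factor is $\ge\max(0,g-n-d)\ge\frac23(g-n-d)$, and the second is $\ge\frac{2n-2}{3}$. So the product has homology only in degrees $i$ with $3i\ge2(g-d)-2$.

If $2$ is invertible on $F$, we may replace $\mathbf L(n)$ by $\mathbf L(n)[\frac12]\ge\frac{2n}3$. This gives the second range. ∎

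### 4.2. The first homology

Let $A_g$ be the cokernel of $H_1(\mathcal H_{1,1};\mathbb Z)\to H_1(\mathcal H_{g,1};\mathbb Z)$. All non-separating meridians lie in one orbit. Let $e\in H_1(\mathcal H_{g,1};\mathbb Z)$ be the class of a twist about one of them.

**Lemma 4.3.** *The group $A_2$ has order at most $2$, and $A_3=0$. Moreover, $e=0$ in $H_1(\mathcal H_{3,1};\mathbb Z)$.*

*Proof.* A separating meridian cuts off a handlebody of some genus $h$ away from the marked disc, and $h$ determines its orbit. Let $e_h$ be the class of the corresponding twist.

For $h\ge2$, cut $V_{h,1}$ along a separating disc that cuts off genus $h-1$, and along the meridian disc of the remaining handle. This leaves a ball with four discs on its boundary. Every curve on this four-holed sphere is a meridian, and the lantern relation reads
$$e_h+e_{h-1}+2e=e_1+2e.$$
So the class of every meridian twist comes from $H_1(\mathcal H_{1,1})$. By §2.1, $A_g$ is the quotient of $H_1(\mathrm{Aut}(F_g))$ by the class of the inversion of a generator.

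The group $\mathrm{Aut}(F_g)$ is generated by inversions and Nielsen transvections. The transvections are all conjugate to each other and to their inverses, and for $g\ge3$ they are commutators. This proves the claims about $A_g$.

Finally, view the genus three handlebody as two balls joined by four $1$-handles. In the lantern relation on one of these balls, all seven curves are non-separating meridians. Hence $4e=3e$. ∎

### 4.3. A Hopf algebra

Fix a field $\Bbbk$, and tensor $\mathbf R$ and $\mathbf L$ with it. Since $\mathcal G$ is braided, $\mathbf R$ is an $E_2$-algebra. The groups
$$\mathsf H_{g,t}=H_t(B\mathbf R(g))$$
therefore form a connected bigraded Hopf algebra, whose coproduct is induced by deconcatenation; see [RW]. They are finite-dimensional by §2.1, and they vanish for $t<g$ by Lemma 4.1.

Let $\mathcal B$ be the dual Hopf algebra, graded by the *weight*
$$m=3t-2g=g+3(t-g).$$
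As $m\equiv t\pmod 2$, it is a connected graded Hopf algebra of finite type. For $m\le3$ we have $\mathcal B_m=\mathsf H_{m,m}^\vee$.

The space $\mathsf H_{1,1}$ is spanned by the bar element $[\sigma]$. The complex $B\mathbf R(2)$ is the suspended cone of $\mathbf R(1)\otimes\mathbf R(1)\to\mathbf R(2)$. The two copies of $\mathcal H_{1,1}$ in $\mathcal H_{2,1}$ are conjugate, so
$$\mathsf H_{2,2}=A_2\otimes\Bbbk.\tag{4.1}$$

Put $\Lambda=\mathcal B/\mathcal B_{\ge2}$. This is a left $\mathcal B$-module of dimension two. For a Hopf subalgebra $\mathcal C\subseteq\mathcal B$, put
$$T^{\mathcal C}_{p,m}=\mathrm{Tor}^{\mathcal C}_{p,m}(\Bbbk,\Lambda).$$

Bar–cobar duality identifies $\mathbf L$ with the cobar construction of the $B\mathbf R$-comodule $B(\Bbbk,\mathbf R,\mathbf L)$. The homology of this comodule is spanned by $1$ and by a class of bidegree $(1,1)$ with reduced coaction $[\sigma]\otimes1$. Its dual is thus $\Lambda$. The filtration by cobar length is finite in each genus, and gives a spectral sequence
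$$E_2^{p,g,t}=\big(\mathrm{Tor}^{\mathcal B}_p(\Bbbk,\Lambda)_{g,t}\big)^\vee\ \Longrightarrow\ H_{t-p}(\mathbf L(g)).\tag{4.2}$$
The differential $d_k$ sends $(p,g,t)$ to $(p+k,g,t+k-1)$. A class of weight $m$ contributing to $H_i(\mathbf L(g))$ satisfies
$$2g-3i=3p-m.\tag{4.3}$$

Let $A(1)$ be the Hopf subalgebra of the mod $2$ Steenrod algebra generated by $\mathrm{Sq}^1$ and $\mathrm{Sq}^2$.

**Proposition 4.4.** *If $\operatorname{char}\Bbbk\ne2$, then $\mathcal B_2=0$. If $\Bbbk=\mathbb F_2$, there is an embedding of Hopf algebras $A(1)\subset\mathcal B$ which lands in the part with $t=g$ and is an isomorphism in weights at most $2$.*

*Proof.* The first statement follows from (4.1) and Lemma 4.3. Let $\Bbbk=\mathbb F_2$.

*A map to the sphere spectrum.* The functor $X\mapsto H_1(X;\mathbb F_2)$ is braided monoidal from $\mathcal G$ to the groupoid of finite sets under cartesian product. The group completion map from finite sets to $\Omega^\infty\mathbb S$ is a map of $E_\infty$-semirings. We thus obtain a map of $E_2$-ring spectra
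$$f\colon\mathbb S[\mathcal G]:=\Sigma^\infty_+B\mathcal G\to\mathbb S,\qquad f(\sigma)=2.$$
An $E_2$-map from a connective ring to $\mathbb F_2$ is determined, up to contractible choice, by its effect on $\pi_0$. Hence the composite of $f$ with $\mathbb S\to\mathbb F_2$ is the augmentation that kills the parts of positive genus.

*A map to the dual Steenrod algebra.* For an $E_2$-ring $A$ with an $E_2$-map to $\mathbb F_2$, put $\mathsf H(A)=\pi_*(\mathbb F_2\otimes_A\mathbb F_2)$. This is a bialgebra, naturally in $A$. The product exists because the relative tensor product can be formed in $E_1$-rings. The coproduct is induced by the map to $\mathbb F_2\otimes_A\mathbb F_2\otimes_A\mathbb F_2$. The maps $\mathbf R\leftarrow\mathbb S[\mathcal G]\to\mathbb S$ give maps of bialgebras
$$\mathsf H\longleftarrow\mathsf H(\mathbb S[\mathcal G])\longrightarrow\mathsf H(\mathbb S),$$
and $\mathsf H(\mathbb S)$ is the dual Steenrod algebra.

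The genus $g$ summand of $\mathbb F_2\otimes_{\mathbb S[\mathcal G]}\mathbb F_2$ is $\mathbb F_2\otimes Z_g\otimes\mathbb F_2$. Here $Z_g$ is the genus $g$ summand of the bar construction of the graded ring $\mathbb S[\mathcal G]$, so its mod $2$ homology is $\mathsf H_{g,*}$. Since $\mathsf H_{g,t}=0$ for $t<g$, the elements whose degree equals their genus form a sub-bialgebra of $\mathsf H(\mathbb S[\mathcal G])$. It maps isomorphically onto $\mathsf D=\bigoplus_g\mathsf H_{g,g}$. We obtain a map of graded Hopf algebras
$$\phi\colon\mathsf D\to\mathsf H(\mathbb S).$$

For the rings $A$ above, the degree one part of $\mathsf H(A)$ is naturally $I/I^2$, where $I=\ker(\pi_0A\to\mathbb F_2)$. As $f(\sigma)=2$, we get $\phi[\sigma]=\xi_1$, and hence $\phi([\sigma]^2)=\xi_1^2\ne0$.

The Hopf algebra $\mathsf D$ is also the quotient of $\mathsf H$ by the part with $t>g$. Dualising $\phi$ therefore gives a map $A(1)\to\mathsf D^\vee\subset\mathcal B$. Let $x$ and $y$ be the images of $\mathrm{Sq}^1$ and $\mathrm{Sq}^2$. Both are non-zero, and they span $\mathcal B_1$ and $\mathcal B_2$ by (4.1) and Lemma 4.3.

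*Injectivity.* By [MM, Prop. 3.9], it suffices to check injectivity on primitives. These are spanned by $\mathrm{Sq}^1$ and $\mathrm{Sq}^1\mathrm{Sq}^2+\mathrm{Sq}^2\mathrm{Sq}^1$. So we must show that $xy+yx\ne0$.

Choose a $1$-cycle $a\in\mathbf R(2)$ such that $[a]$ generates $\mathsf H_{2,2}$. Since $A_3=0$, we can alter $a$ by a cycle coming from genus one so that $a\sigma=\partial\rho$ for some $2$-chain $\rho\in\mathbf R(3)$. Then $[a|\sigma]+[\rho]$ is a cycle of bidegree $(3,3)$ in $B\mathbf R$, with reduced coproduct $[a]\otimes[\sigma]$. The element $xy+yx$ takes the value $1$ on it. ∎

Define a Hopf subalgebra $\mathcal C\subseteq\mathcal B$ and a constant $c$ as follows.

- If $\operatorname{char}\Bbbk\neq2$, let $\mathcal C=\mathcal B_0\oplus\mathcal B_1$ and $c=0$. Then $\Lambda$ is free over $\mathcal C$.
- If $\Bbbk=\mathbb F_2$, let $\mathcal C=A(1)$ and $c=2$.

In the second case we use the classical calculation [Rav, §3.1]
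$$\mathrm{Ext}_{A(1)}(\mathbb F_2,\mathbb F_2)=\mathbb F_2[h_0,h_1,u,v]/(h_0h_1,\ h_1^3,\ h_1u,\ u^2-h_0^2v).$$
The generators have bidegrees $(p,m)=(1,1),(1,2),(3,7),(4,12)$. Taking the cokernel and kernel of $h_0$ shows that $T^{A(1)}_{p,m}$ is non-zero exactly for
$$(p,m)\in\{(0,0),(1,2),(2,4),(1,3),(2,5),(3,7)\}+\mathbb N\cdot(4,12).\tag{4.4}$$

In both cases, $\mathcal C$ agrees with $\mathcal B$ in weights at most $2$, and $T^{\mathcal C}_{p,m}=0$ for $m<3p-c$.

**Lemma 4.5.**

1. *$T^{\mathcal B}_{p,m}=0$ for $m<3p-c$.*
2. *The map $T^{\mathcal C}_{p,m}\to T^{\mathcal B}_{p,m}$ is injective for $m\le3p$.*
3. *If $\operatorname{char}\Bbbk\ne2$, there is an injection $T^{\mathcal B}_{p,3p}\hookrightarrow\mathcal B_3^{\otimes p}$, natural in $\mathcal B$. It is an isomorphism for $p=1$.*

*Proof.* Put $Q=\mathcal B\otimes_{\mathcal C}\Bbbk$, so that $Q_1=Q_2=0$. The algebra $\mathcal B$ is free over $\mathcal C$ [MM, Th. 4.4]. Since $\Lambda$ is a $\mathcal B$-module, the coproduct gives an isomorphism $\mathcal B\otimes_{\mathcal C}\Lambda\cong Q\otimes\Lambda$, where $\mathcal B$ acts diagonally on the right-hand side. The kernel of the action map to $\Lambda$ is $Q_{\ge3}\otimes\Lambda$. We get an exact sequence
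$$\mathrm{Tor}^{\mathcal B}_{p,m}(\Bbbk,Q_{\ge3}\otimes\Lambda)\to T^{\mathcal C}_{p,m}\to T^{\mathcal B}_{p,m}\to\mathrm{Tor}^{\mathcal B}_{p-1,m}(\Bbbk,Q_{\ge3}\otimes\Lambda).$$

The module $Q_{\ge n}\otimes\Lambda$ is filtered by sums of copies of $\Lambda$, shifted in weight by at least $n$. So if (1) holds for $p$, then
$$\mathrm{Tor}^{\mathcal B}_{p,m}(\Bbbk,Q_{\ge n}\otimes\Lambda)=0\quad\text{for }m<3p-c+n.$$
With $n=3$, this proves (1) by induction on $p$, and then (2).

For (3), let $p\geq1$, so that $T^{\mathcal C}_{p,*}=0$. The exact sequence and the case $n=4$ give an injection
$$T^{\mathcal B}_{p,3p}\hookrightarrow Q_3\otimes T^{\mathcal B}_{p-1,3p-3}.$$
Since $Q_3=\mathcal B_3$, we may iterate. For $p=1$, note that $T^{\mathcal B}_{1,*}$ is the space of generators of the ideal $\mathcal B_{\ge3}$. ∎

### 4.4. Proof of Theorem 4.2 and applications

*Proof of Theorem 4.2.* By (4.2), (4.3) and Lemma 4.5(1), the group $H_i(\mathbf L(g)\otimes\mathbb F_\ell)$ vanishes for $2g-3i>c$. Here $c=2$ for $\ell=2$, and $c=0$ for odd primes $\ell$. The integral homology groups are finitely generated, so the universal coefficient theorem gives the result. ∎

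**Remark 4.6.** The differentials in (4.2) raise $3p-m$ by $3$ and raise $t-g$ by at least $1$. The $E_2$-page vanishes for $3p-m\ge3$ and for $t<g$. Hence every non-zero class with $t=g$ and $m\le3p$ survives to $E_\infty$.

**Remark 4.7.** Apart from the braiding and finiteness, the only inputs to §4.3 in characteristic zero are $B\mathbf R(g)\ge g$ and $\mathsf H_{2,2}=0$. We use this for surfaces in §5.

For the second part of the next corollary, we use the notation and a result of [LS, §4.2]. For $r\geq2$ and a simply connected tangential structure $\theta$, the $q$-th rational homology of the space of $\theta$-structures on $V^s_{g,r}$ forms a coefficient system of degree at most $q$.

**Corollary 4.8.**

1. *The map $H_i(\mathcal H_{g,r};\mathbb Z)\to H_i(\mathcal H_{g,r+1};\mathbb Z)$ is an isomorphism for $r\ge1$ and $3i\le2g-4$.*
2. *For $g,r\ge2$ and $\theta$ simply connected, the genus stabilisation of $\mathrm{BDiff}^\theta(V_g;\ell^s_{g,r})$ is an isomorphism on $H_i(-;\mathbb Q)$ for $3i\le2g-2$.*

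*Proof.* The map in (1) is induced by $V_{0,2}\natural-$, so it commutes with $\sigma$. It is an isomorphism for large $g$ by [HW, Th. 1.8(ii)]. Theorem A then gives the stated range.

For (2), compare the Serre spectral sequences over the classifying spaces of the handlebody groups. By Theorem A, the map on $E^2_{p,q}$ is onto for $3p+2q\le2g+1$ and bijective for $3p+2q\le2g-2$. The claim follows. ∎

## 5. Optimality of the range

We now prove Theorem B. Forgetting the additional markings gives a map $\mathcal H^s_{g,r}\to\mathcal H_{g,1}$ with section $V^s_{0,r}\natural-$. Both maps commute with $\sigma$. For parts (1) and (2), we may therefore assume $(r,s)=(1,0)$.

*Proof of Theorem B(1).* Let $\Bbbk=\mathbb F_2$. By Lemma 4.5(2), each bidegree $(p,m)$ in (4.4) gives a non-zero class in (4.2) with $t=g=m$. It survives by Remark 4.6. Hence $H_i(\mathbf L(g)\otimes\mathbb F_2)\ne0$ for
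$$(g,i)\in\{(2,1),(4,2),(5,3),(7,4)\}+\mathbb N\cdot(12,8).$$
These are the pairs in the statement. They satisfy $3i\le2g$, so the integral group in degree $i-1$ vanishes by Theorem 4.2. By the universal coefficient theorem, the integral group in degree $i$ is non-zero. ∎

*Proof of Theorem B(2).* Let $\Gamma_{g,1}$ be the mapping class group of the genus $g$ surface with one boundary component. These groups form a braided monoidal groupoid, and the inclusions $\mathcal H_{g,1}\subset\Gamma_{g,1}$ respect this structure. We use three facts.

- Their splitting complexes are $(g-3)$-connected [GKRW2, Th. 3.4].
- $H_{2j}(\Gamma_{3j,1},\Gamma_{3j-1,1};\mathbb Z)\cong\mathbb Z$ for all $j\ge1$ [GKRW2, Th. B(ii)].
- $H_1(\Gamma_{2,1};\mathbb Z)\cong\mathbb Z/10$, generated by a non-separating twist [FM, §5.1].

Let $\Bbbk=\mathbb Q$. By the first and third facts and Remark 4.7, §4.3 applies to surfaces. It gives a Hopf algebra $\mathcal B'$ with $\mathcal B'_2=0$, a map $\mathcal B'\to\mathcal B$, and a map of the spectral sequences (4.2).

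The injection of Lemma 4.5(3) respects the bigrading, so $T^{\mathcal B}_{p,3p}$ lies in $t=g=3p$. By (4.3) and Remark 4.6,
$$H_{2j}(\mathcal H_{3j,1},\mathcal H_{3j-1,1};\mathbb Q)\cong(T^{\mathcal B}_{j,3j})^\vee,$$
and likewise for surfaces.

By Lemma 4.3, the class $e\in H_1(\mathcal H_{2,1};\mathbb Z)$ is the boundary of a class in $H_2(\mathcal H_{3,1},\mathcal H_{2,1};\mathbb Z)$. The image of this class in $H_2(\Gamma_{3,1},\Gamma_{2,1};\mathbb Z)\cong\mathbb Z$ is non-zero, because its boundary generates $\mathbb Z/10$. So the map of relative groups is rationally surjective for $j=1$. Equivalently, $\mathcal B'_3\to\mathcal B_3$ is injective.

By the naturality in Lemma 4.5(3), the map $T^{\mathcal B'}_{j,3j}\to T^{\mathcal B}_{j,3j}$ is then injective for every $j$. Its source is non-zero by the second fact. ∎

*Proof of Theorem B(3).* Take $F_g=\bigwedge^dH_1(V^s_{g,r};\mathbb F_2)$. The map $F\to\tau F$ is injective, and its cokernel is the corresponding system for $d-1$. So $F$ has degree $d$. We have $F_{d-1}=0$ and $F_d=\mathbb F_2$, whence $\mathrm{Rel}_0(d;F)=\mathbb F_2$. ∎
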